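# When Studentization Turns Factor Variation into False Discoveries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dividing each sample mean by its own standard error is the usual first step when many hypotheses are tested together. With known variances, the Benjamini–Hochberg procedure controls the false discovery rate of one-sided normal tests whenever the correlations are nonnegative. The difficulty for $t$ tests is that the sample variances share the common factors of the data. We show that this dependence destroys the guarantee, and we determine the order of the loss. For each fixed sample size, the worst false discovery rate at nominal level $\alpha$ is of order $\alpha\log(1/\alpha)$ as $\alpha\to0$. The upper bound holds for every correlation matrix and every number of tests, and its order is attained with positive correlations. Simes' inequality also fails at every level. One common factor preserves it, while two factors and three hypotheses suffice to violate it at small levels. The results yield calibrations that do not depend on the number of hypotheses.

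## 1. Studentization and simultaneous inference

Studies with many outcomes commonly compute one $t$ statistic per variable and pass the resulting $p$-values to the procedure of Benjamini and Hochberg (1995), abbreviated BH. When all null hypotheses are true, BH rejects something exactly when the test of Simes (1986) rejects. Correlation among the variables is usually tolerated on the ground that both methods remain valid under positive dependence.

For known variances this justification is a theorem. Sarkar (1998) and Benjamini and Yekutieli (2001) cover one-sided normal tests with nonnegative correlations. The results extend, at levels below $1/2$, to statistics divided by one common variance estimate; see also Sarkar (2008). Outside this class, Dobriban (2026) showed that BH can exceed its level for two-sided normal tests. Lei (2026) obtained inflation of order $\sqrt{\log(1/\alpha)}$, with upper bounds in one-factor models. Under the global null, Zhang (2026) verified Simes' inequality for three two-sided normal tests at level $1/20$. Finner, Roters and Strassburger (2017) discuss other forms of dependence.

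Much less is known when each variable has its own sample variance. To our knowledge, it has remained open whether BH and Simes' test are then valid under positive correlation. The general bounds multiply $\alpha$ by $\sum_{k\le p}1/k$ (Hommel 1983; Benjamini and Yekutieli 2001), and so become vacuous as the number $p$ of tests grows.

Our starting point is an observation of Zhou and Yin (2026) on sample correlation matrices. Sample variances inherit the fluctuations of common factors and pass them to every standardized coordinate, so the normalization must be analyzed jointly with the quantities it normalizes. They develop this idea for central fluctuations of the spectrum. We apply it in the tails, where a $t$ statistic is large mainly because its denominator is small. Factor variation in the denominators then decides which hypotheses are rejected together.

We answer the validity question negatively for every sample size, and we prove upper and lower bounds of the same order for the worst false discovery rate. In particular, no constant rescaling of the nominal level repairs BH under positive correlation. Studentization also limits the damage. Under the global null, the inflation is at most an explicit function of the degrees of freedom.

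Section 2 introduces the model, and Section 3 states the main results. Section 4 treats calibration and tests of a correlation matrix. All proofs are in the Supplementary Material that follows.

## 2. Model and statistics for multiple testing

### 2.1 Studentized observations and common components

Consider $n$ independent observations from a $p$-variate normal law with correlation matrix $\mathbf R$, possibly singular, and put $\nu=n-1$. After scaling and an orthogonal change of sample coordinates, the data and the statistic for variable $i$ are
$$
\mathbf X_i=(Z_i+m_i,\mathbf Y_i)\in\mathbb R\times\mathbb R^\nu,\qquad T_i=\frac{\sqrt\nu\,(Z_i+m_i)}{\|\mathbf Y_i\|}.
$$
The $i$th null hypothesis is $m_i=0$.

**Assumption 1.** The integer $\nu\ge1$ is fixed. The $\nu+1$ vectors $(Z_i)_{i\le p}$ and $(Y_{ir})_{i\le p}$, $1\le r\le\nu$, are independent $N_p(\mathbf 0,\mathbf R)$.

The assumption also covers pooled two-sample tests and tests of a regression coefficient in a common design, with $\nu$ the residual degrees of freedom. It is in force throughout, except in Section 4.2. The $p$-values $P_i$ are either all upper-tailed or all two-sided, and each result applies to both choices unless we say otherwise.

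A *$k$-factor* correlation matrix has the form $\mathbf R=\mathbf L\mathbf L^\top+\mathbf D$, where the loading matrix $\mathbf L$ is $p\times k$ and $\mathbf D$ is diagonal and nonnegative.

### 2.2 Error rates

Let $F(t)=p^{-1}\#\{i:P_i\le t\}$, and let $F_0(t)$ be the contribution of the true nulls to $F(t)$. Write $\pi_0=F_0(1)$. BH at level $\alpha$ rejects the hypotheses with $P_i\le\hat t$, where
$$
\hat t=\max\{t\in[0,\alpha]:F(t)\ge t/\alpha\}.
$$
Since $F(\hat t)=\hat t/\alpha$, its false discovery rate is
$$
\mathrm{FDR}=\mathrm E\Big[\frac{\alpha F_0(\hat t)}{\hat t}\,\mathbf 1_{\{\hat t>0\}}\Big].\tag{2.1}
$$
Under the global null this is the size of Simes' test, denoted by $s(\alpha,\mathbf R)$. Simes' inequality asserts that $s(\alpha,\mathbf R)\le\alpha$, and equality holds for independent $p$-values (Simes 1986).

Both error rates are continuous in $\mathbf R$. Indeed, the data can be coupled through $\mathbf R^{1/2}$, and almost surely no $P_i$ equals a critical value $k\alpha/p$.

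### 2.3 Geometry of the normalization

We normalize volume on $\mathbb R^\nu$ so that the unit ball has volume one, and write the standard normal density for this measure as $d\,e^{-\|y\|^2/2}$. A statistic with positive numerator and $\|\mathbf Y_i\|/(Z_i+m_i)=w$ has $p$-value
$$
\varpi(w)=Aw^\nu\{1+o(1)\},\qquad w\to0.\tag{2.2}
$$
Here $A=d\,\mathrm E Z_+^\nu$ for one-sided tests and $A=d\,\mathrm E|Z|^\nu$ for two-sided tests, with $Z$ standard normal. Small $p$-values thus measure the distance of the residual vectors from the origin.

Globally, $P_i$ depends only on the direction of $\mathbf X_i$, and the null directions have a rotation invariant joint law. This leads to a maximal inequality. Put
$$
K_\nu=(\nu/2)^{\nu/(\nu-2)}\quad(\nu\ne2),\qquad K_2=e.
$$
Thus $K_1=2$, $K_4=4$ and $K_\nu\sim\nu/2$.

**Lemma 2.1.** *Place any fixed probability measure on a family of true null hypotheses, and let $\bar F(t)$ be the mass of those with $p$-value at most $t$. Then*
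$$
\Pr\Big\{\sup_{0<t\le1}\bar F(t)/t\ge x\Big\}\le K_\nu/x,\qquad x>0.
$$

The analytic content is a weak-type bound for the maximal function on the sphere. A bound linear in the dimension is due to Knopf (1987) and Li (2013), following Stein and Strömberg (1983). We include a proof to obtain an explicit constant.

## 3. Error rates under dependence

### 3.1 The worst false discovery rate

Let $\mathcal F_\nu(\alpha)$ be the supremum of the FDR over all $p$, $\mathbf R$ and $(m_i)$. Let $\mathcal F_\nu^+(\alpha)$ be the supremum restricted to positive definite $\mathbf R$ with positive entries and to $m_i\ge0$.

**Theorem 3.1.** *If $\kappa=\pi_0K_\nu\alpha\in(0,1]$, then $\mathrm{FDR}\le\kappa\{1+\log(1/\kappa)\}$. Moreover, for every $\nu\ge1$ there are $c_\nu,\alpha_\nu>0$ such that, for $\alpha\le\alpha_\nu$,*
$$
c_\nu\,\alpha\log\frac1\alpha\ \le\ \mathcal F_\nu^+(\alpha)\ \le\ \mathcal F_\nu(\alpha)\ \le\ K_\nu\alpha\Big(1+\log\frac1{K_\nu\alpha}\Big).
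$$

For one-sided tests with known variances, the analogue of $\mathcal F_\nu^+(\alpha)$ is $\alpha$. The logarithmic factor is therefore produced entirely by the sample variances.

The passage from Lemma 2.1 to the upper bound is the linking argument of Su (2018). Su also showed that false hypotheses can raise the FDR by steering the threshold. For our lower bound, that steering must be realized by normal data with positive correlations. Groups of true nulls are given factor loadings on a self-similar set, and the false nulls hold $F(t)$ just below the BH line over about $\log(1/\alpha)$ scales. Each scale contributes a fixed multiple of $\alpha$.

### 3.2 The global null

Failure does not require any false hypothesis.

**Theorem 3.2.** *Let $\nu\ge1$.*

1. *For all $p$, $\mathbf R$ and $\alpha$, $s(\alpha,\mathbf R)\le K_\nu\alpha$.*
2. *There is $\epsilon_\nu>0$ such that, for every sufficiently small $\alpha$, some $3\times3$ correlation matrix satisfies $s(\alpha,\mathbf R)\ge(1+\epsilon_\nu)\alpha$.*
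3. *For every $\alpha\in(0,1)$ there is $\epsilon>0$ such that, for every sufficiently large $p$, some $p\times p$ correlation matrix satisfies $s(\alpha,\mathbf R)\ge\alpha+\epsilon$.*

*In parts 2 and 3, $\mathbf R$ can be taken positive definite and two-factor, with positive loadings.*

In the example behind part 2, one variable is a convex combination of the other two. Their residual vectors are then collinear, a constraint that no pair of statistics reveals.

### 3.3 The number of factors

A single factor moves numerators and denominators in compatible directions.

**Theorem 3.3.** *Let $\mathbf R$ be one-factor.*

1. *For one-sided tests with nonnegative loadings and $\alpha<1/2$, $\mathrm{FDR}\le\pi_0\alpha$.*
2. *For two-sided tests with arbitrary loadings, $s(\alpha,\mathbf R)\le\alpha$ for every $\alpha\in(0,1)$.*

Every $2\times2$ correlation matrix is one-factor. Hence neither the three hypotheses nor the two factors in Theorem 3.2 can be reduced.

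## 4. Inference on means and correlations

### 4.1 Calibration without reference to the number of tests

**Corollary 4.1.** *Let $q\in(0,1)$. For every $p$ and $\mathbf R$, Simes' test at level $q/K_\nu$ has size at most $q$, and its closure (Hommel 1988) has familywise error rate at most $q$. BH at level $\kappa/K_\nu$ has FDR at most $q$, where $\kappa\in(0,1)$ solves $\kappa\{1+\log(1/\kappa)\}=q$.*

This follows from Theorems 3.1 and 3.2, the latter applied to the set of true nulls. With two groups of three observations, the correction for Simes' test is $K_4=4$. The harmonic correction for $20{,}000$ variables is about $10.5$. By Theorem 3.1, a BH level that is valid for all $p$ must be $O\{q/\log(1/q)\}$, even if all correlations are known to be positive.

### 4.2 Pairwise tests of an identity correlation matrix

Shared normalization can cause failure even when the variables are independent.

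**Proposition 4.2.** *Take $n$ observations on three independent normal variables, and apply Simes' test to the three two-sided Pearson correlation tests. For every sufficiently large $n$ there is $d_n>0$ such that the size is $\alpha+d_n\alpha^2+o(\alpha^2)$ as $\alpha\to0$.*

Our lower bounds settle validity and order, but they do not measure the excess in typical data sets. The constants $c_\nu$, $\epsilon_\nu$ and $d_n$ are not optimized and may be very small. The results hold for fixed $\nu$, and they do not decide Simes' inequality for two-sided tests with known variances.

## Supplementary Material

### S.1 The maximal inequality and the upper bounds

**Proof of Lemma 2.1.** Let $\sigma$ be the uniform probability on the sphere $\mathbb S^\nu$, and let $C(e,t)$ be the closed cap with center $e$ and measure $t$. We show that every probability measure $\eta$ on the sphere satisfies
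$$
\sigma\Big\{e:\sup_t\eta(C(e,t))/t\ge x\Big\}\le K_\nu/x.\tag{S.1}
$$
This suffices. A one-sided $p$-value is at most $t$ exactly when the direction of $\mathbf X_i$ lies in $C(e_0,t)$, where $e_0$ is the first coordinate vector. By rotation invariance, $e_0$ may be replaced by an independent uniform point. Condition on the data and take $\eta$ to be the distribution of the directions. For two-sided tests, symmetrize $\eta$ and use caps of measure $t/2$.

The proof of (S.1) uses a penalized form of partial balayage (Gustafsson and Sakai 1994). Obstacle decompositions of this kind were used for weak-type bounds by Ouyang, Spector and Stockdale (2026).

Let $V(\phi)$ be the measure of a cap of angular radius $\phi$, and put $I(t)=V'(V^{-1}(t))$. By the divergence theorem, the mean $\bar u(e,t')$ of a smooth function $u$ over the boundary of $C(e,t')$ satisfies
$$
\bar u(e,t')-u(e)=\int_0^{t'}I(t)^{-2}\int_{C(e,t)}\Delta u\,d\sigma\,dt.\tag{S.2}
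$$
Fix $\lambda>1$ and define
$$
\mathcal E=\Big\{e:\int_0^{t'}\{\eta(C(e,t))-\lambda t\}I(t)^{-2}dt>0\text{ for some }t'<1\Big\}.
$$

*Step 1: $\sigma(\mathcal E)\le1/\lambda$.* Suppose first that $\eta$ has a smooth positive density $g$. Choose a smooth nondecreasing $\beta$ equal to zero on $(-\infty,0]$ and to one on $[\varepsilon,\infty)$, and put $B(u)=\int_0^u\beta$. The convex functional
$$
\int\{\tfrac12|\nabla u|^2+\lambda B(u)-gu\}\,d\sigma
$$
is coercive on $H^1(\mathbb S^\nu)$. This follows from the inequalities of Poincaré and Jensen, because $\lambda B(c)-c\to\infty$ as $|c|\to\infty$. Its minimizer is smooth and solves $\Delta u=\lambda\beta(u)-g$.

At a minimum point of $u$ we have $\lambda\beta(u)\ge g>0$, so $u>0$ everywhere. Integrating the equation gives $\sigma\{u\ge\varepsilon\}\le1/\lambda$. Since $g-\lambda\le-\Delta u$, (S.2) shows that every integral in the definition of $\mathcal E$ is less than $\varepsilon$ when $u(e)<\varepsilon$. Now let $\varepsilon\downarrow0$.

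For general $\eta$, choose smooth positive approximations $\eta_j\to\eta$ weakly, with corresponding sets $\mathcal E_j$. For fixed $e$, the cap masses converge for almost every $t$, and $t/I(t)^2$ is integrable at zero. Fatou's lemma gives $\mathcal E\subset\liminf_j\mathcal E_j$, so the bound persists.

*Step 2: large cap averages occur only on $\mathcal E$.* We have
$$
\nu\cos\phi\int_0^\phi\sin^{\nu-1}z\,dz\le\sin^\nu\phi.
$$
Logarithmic differentiation therefore shows that $w(t)=t^{2-2/\nu}/I(t)^2$ is nondecreasing. Write $K=K_\nu$ and suppose that $\eta(C(e,t_0))>K\lambda t_0$. Then $Kt_0<1$, and the integral defining $\mathcal E$, with $t'=Kt_0$, exceeds
$$
\lambda\int_0^{Kt_0}\big(Kt_0\mathbf 1_{\{t\ge t_0\}}-t\big)w(t)t^{2/\nu-2}dt
\ge\lambda w(t_0)\int_0^{Kt_0}\big(Kt_0\mathbf 1_{\{t\ge t_0\}}-t\big)t^{2/\nu-2}dt=0.
$$
The inequality holds because the bracket changes sign from negative to positive at $t_0$. The last equality is the definition of $K_\nu$. Thus $e\in\mathcal E$. Letting $K\lambda\uparrow x$ proves (S.1) for $x>K$, and the remaining case is trivial. ∎

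**Proof of the upper bounds.** Part 1 of Theorem 3.2 is Lemma 2.1 with $x=1/\alpha$. By (2.1) and the same lemma,
$$
\mathrm{FDR}\le\mathrm E\min\Big\{1,\alpha\sup_t\frac{F_0(t)}t\Big\}\le\int_0^1\min(1,\kappa/u)\,du=\kappa\{1+\log(1/\kappa)\}.
$$
The right side increases with $\kappa\le1$, which gives the bound on $\mathcal F_\nu$. ∎

### S.2 Two auxiliary constructions

The first lemma supplies the loadings of the true nulls. For a measure $\zeta$ on $\mathbb R^\nu$, write $\Lambda_y(\theta)=\zeta\{x:\|x-y\|^\nu\le\theta\}$. We use $B(y,r)$ for a closed ball.

**Lemma S.1.** *There is $b\in(0,1)$, depending only on $\nu$, with the following property. For each $\epsilon>0$ with $b(1+\epsilon)<1$, there exist $\tau\in(0,(1+\epsilon)^{-2})$, a probability measure $\zeta$ on $B(0,2)$, and disjoint sets $\mathcal O_k\subset B(0,2)$, $k\ge1$, of volume $c\tau^{k/4}$ with $c>0$, such that every $y\in\mathcal O_k$ satisfies*
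$$
\Lambda_y((1+\epsilon)\tau^k)\ge\tau^{3k/4},\qquad
\Lambda_y(\theta)\le b\,\theta^{3/4}\quad\text{for all }\theta\ge\tau^{k-1}.\tag{S.3}
$$

*Proof.* Put $\varkappa=3\nu/4$, and let $\zeta_0$ be uniform on the shell $\mathcal S=\{r_0\le\|x\|\le1\}$. We first show that, for small $r_0>0$,
$$
b_0:=\sup_{y\in\mathcal S,\ r>0}r^{-\varkappa}\zeta_0(B(y,r))<1.
$$
The ratio is continuous and vanishes uniformly as $r\to0$ or $r\to\infty$, so pointwise strict inequality is enough. It is clear for $r>1$. It holds for $r=1$ because the ball misses the part of $\mathcal S$ near $-y/\|y\|$. For $r<1$ there are three cases.

- If $r^{\nu/4}<1-r_0^\nu$, the mass is at most $r^\nu/(1-r_0^\nu)<r^\varkappa$.
- If $\|y\|\le r-r_0$, the ball contains the hole, and its mass is at most $(r^\nu-r_0^\nu)/(1-r_0^\nu)\le r^\nu<r^\varkappa$.
- Otherwise $r$ and $\|y\|$ tend uniformly to one as $r_0\to0$. The ratio then tends to the fraction of a unit ball covered by a unit ball centered on its boundary, which is less than one.

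Fix such an $r_0$ and set $b=(1+b_0)/2$.

For small $h>0$, let $\mathcal D=h\mathbb Z^\nu\cap\mathcal S$, $J=|\mathcal D|\asymp h^{-\nu}$ and $\rho=J^{-1/\varkappa}\asymp h^{4/3}$. Let $\zeta$ be the law of $\sum_{j\ge0}\rho^jD_j$, where the $D_j$ are independent and uniform on $\mathcal D$. Fixing the first $k$ digits gives a piece of mass $\rho^{k\varkappa}$, which is a scaled copy of $\zeta$. It lies within $\rho^k/(1-\rho)$ of its center $\sum_{j<k}\rho^jD_j$. Since $\rho=o(h)$, distinct pieces of generation $k$ are more than $\rho^{k-1}h/2$ apart, and so are their centers.

We claim that
$$
\sup_{y\in\operatorname{supp}\zeta,\ r>0}r^{-\varkappa}\zeta(B(y,r))\le b_0+o(1),\qquad h\to0.\tag{S.4}
$$
If $r<h/2$, the ball meets only one piece of the first generation. Rescaling replaces $r$ by $r/\rho$ without changing the ratio, so we may assume $r\ge h/2$. Counting lattice points then gives $\zeta(B(y,r))\le Cr^\nu$, with $C$ independent of $h$. This proves (S.4) for $r$ below a small fixed $r_1$. For $r\ge r_1$, use that $\zeta\to\zeta_0$ uniformly over balls and that $\operatorname{supp}\zeta$ approaches $\mathcal S$.

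Choose $\epsilon'\in(0,1/2)$ with $(1+2\epsilon')^\nu\le1+\epsilon$. Then take $h$ small and put $\tau=\rho^\nu$. Let $\mathcal O_k$ be the union of the balls of radius $\epsilon'\rho^k$ about the centers of generation $k$. These balls are disjoint, so their total volume is $J^k(\epsilon'\rho^k)^\nu=(\epsilon')^\nu\tau^{k/4}$.

For $y\in\mathcal O_k$, the ball $B(y,(1+2\epsilon')\rho^k)$ contains a whole piece. This gives the first inequality in (S.3), and it places $y$ within $2\rho^k$ of the support. For $r\ge\rho^{k-1}$, (S.4) then gives
$$
\zeta(B(y,r))\le\{b_0+o(1)\}(1+2\rho)^\varkappa r^\varkappa\le br^\varkappa,
$$
which is the second inequality. Finally, if $y\in\mathcal O_k\cap\mathcal O_{k'}$ with $k'>k$, the two inequalities contradict each other at $\theta=(1+\epsilon)\tau^k$. ∎

The second lemma supplies the false nulls. A single gap in a uniform sample produces a deficit that persists over all larger scales.

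**Lemma S.2.** *Let $\xi_1,\dots,\xi_N$ be independent and uniform on $[0,N]$, and put*
$$
\Gamma(x)=\frac14\sum_l(x/\xi_l)^{3/4}\mathbf 1_{\{\xi_l\le x\}}.
$$
*For each $\epsilon>0$ there is $H\ge1$ such that, for all large $N$, the following hold with probability at least $e^{-H}/2$: $\min_l\xi_l>H$, and*
$$
\begin{aligned}
\Gamma(x)&\le x-(1-\epsilon)H^{1/4}x^{3/4},&&x\ge H,\\
\Gamma(x)&\ge x-(1+\epsilon)H^{1/4}x^{3/4},&&H\le x\le N.
\end{aligned}
$$

*Proof.* Take $H$ to be an integer, and condition on $\min_l\xi_l>H$, an event whose probability tends to $e^{-H}$. For $x\in[H,N]$, the count $n(x)=\#\{l:\xi_l\le x\}$ is binomial. Its mean is at most $x$ and, for large $N$, lies within $x^{2/3}$ of $x-H$.

By Bernstein's inequality, $n(k)$ deviates from its mean by more than $k^{2/3}$ with probability at most $2\exp(-k^{1/3}/3)$. For large $H$, the sum of these bounds over integers $k\ge H$ is at most $1/4$. By monotonicity, with conditional probability at least $3/4$,
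$$
|n(x)-(x-H)|\le5x^{2/3},\qquad H\le x\le N.
$$
The upper half of this bound also holds for $x>N$. Integration by parts gives
$$
4\Gamma(x)=n(x)+\tfrac34x^{3/4}\int_H^xn(z)z^{-7/4}dz.
$$
Replacing $n(z)$ by $z-H$ turns the right side into $4(x-H^{1/4}x^{3/4})$. The error is at most $50H^{-1/12}x^{3/4}$, and for $x>N$ this bounds it from above. It remains to require $H^{1/3}\ge13/\epsilon$. ∎

### S.3 The lower bound in Theorem 3.1

We first use a continuum of weighted hypotheses and return to finitely many in Step 5.

*Step 1: the design.* Take $b$ from Lemma S.1 and put $S=(1+b)/2$. Fix $\epsilon>0$ so small that
$$
\frac b{1-\epsilon}<(1-\epsilon)S,\qquad(1+\epsilon)S+3\epsilon<(1+\epsilon)^{-2}.\tag{S.5}
$$
Take $\zeta,\tau,\mathcal O_k$ and $H$ from the two lemmas, and put $\Theta=\epsilon/(2K_\nu)$. All these objects depend only on $\nu$. For small $\alpha$, define
$$
L=\Theta/\alpha,\qquad\theta_0=\Big(\frac S{L-2\epsilon}\Big)^4,\qquad\gamma=\theta_0/H,\qquad\omega=(L-2\epsilon)\gamma/4.
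$$
We keep $\alpha$ fixed and let an integer $M$ tend to infinity, with $N=\lfloor\sqrt M\rfloor$. Put $W=M+N\omega\theta_0^{-3/4}$, so that $W\sim M$.

The true nulls form $M$ independent groups, each of weight one. Within a group, the hypotheses are indexed by $x\sim\zeta$ and have data
$$
\mathbf X_x=\mathbf f+\delta\,\mathbf Gx,\qquad\delta^\nu=\frac\Theta{WA}.
$$
Here $\mathbf f\in\mathbb R^{\nu+1}$ and $\mathbf G\in\mathbb R^{(\nu+1)\times\nu}$ have independent standard normal entries.

The false nulls are indexed by $l\le N$ and $u\in[1,1/\theta_0]$. For each $l$, the weight of $[1,u]$ is $\omega u^{3/4}$. Their data are
$$
\mathbf X_{l,u}=\mathbf h_l+m_ue_0,\qquad m_u^\nu=\frac{WA}{\Theta\gamma uNd},
$$
where the $\mathbf h_l$ are further independent standard normal vectors. The total weight is $W$. All correlations are nonnegative once $4\delta^2<1$.

Write $p$-values in the form $t=\Theta\theta/W$. Let $\widetilde F(\theta)$ be the weight of the hypotheses whose rescaled $p$-value is at most $\theta$. The BH condition $F(t)\ge t/\alpha$ becomes $\widetilde F(\theta)\ge L\theta$. Decompose
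$$
\widetilde F=\widetilde F_{\rm alt}+\widetilde F_1+\widetilde F_{\rm rest}
$$
into the false nulls, the first null group, and the other null groups. The three terms are independent. Below, a prime denotes the last $\nu$ rows of a vector or matrix.

*Step 2: the false nulls.* Let $\chi$ be the distribution function of $\|\mathbf h_l'\|$. Then $\chi(r)\le dr^\nu$, with asymptotic equality as $r\to0$. The variables $\xi_l=N\chi(\|\mathbf h_l'\|)$ are independent and uniform on $[0,N]$.

Intersect the event of Lemma S.2 with $\{\max_l\|\mathbf h_l\|\le\log M\}$. The intersection has probability at least $e^{-H}/3$ for large $M$. Since $m_u\asymp M^{1/(2\nu)}$, (2.2) shows that the rescaled $p$-value of $(l,u)$ is
$$
\{1+o(1)\}\,\gamma uNd\|\mathbf h_l'\|^\nu,
$$
uniformly on this event. This is at least $\{1-o(1)\}\gamma u\xi_l$, and it equals $\{1+o(1)\}\gamma u\xi_l$ uniformly for $\xi_l\le1/\gamma$.

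The weight of $\{(l,u):\gamma u\xi_l\le\theta\}$ is at most $4\omega\Gamma(\theta/\gamma)$. Equality holds for $\theta\le1$, because then $\theta/(\gamma\xi_l)\le1/\theta_0$. Now apply Lemma S.2, using $4\omega=(L-2\epsilon)\gamma$ and $(L-2\epsilon)(\gamma H)^{1/4}=S$. For large $M$,
$$
\begin{aligned}
\widetilde F_{\rm alt}(\theta)&\le(L-\epsilon)\theta-(1-\epsilon)S\theta^{3/4},&&\theta\ge\theta_0,\\
\widetilde F_{\rm alt}(\theta)&\ge(L-3\epsilon)\theta-(1+\epsilon)S\theta^{3/4},&&2\theta_0\le\theta\le1.
\end{aligned}\tag{S.6}
$$

*Step 3: the true nulls.* By Lemma 2.1 with $x=2K_\nu$, with probability at least $1/2$,
$$
\widetilde F_{\rm rest}(\theta)\le2K_\nu\Theta\theta=\epsilon\theta\qquad\text{for all }\theta>0.\tag{S.7}
$$

In the first group, write $\mathbf f=(f,\mathbf f')$. Restrict to the event that $|f-1|\le\eta$, $\|\mathbf G'-\mathbf I\|\le\eta$, and the first row of $\mathbf G$ has norm at most one. For fixed small $\eta=\eta(\epsilon,\nu)$, its probability is a positive constant.

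Put $y=-\delta^{-1}(\mathbf G')^{-1}\mathbf f'$. Given $(f,\mathbf G)$ in this event, $y$ has density at least $c\delta^\nu$ on $B(0,2)$, where $c>0$ depends only on $\nu$. The residual vector of hypothesis $x$ is $\delta\mathbf G'(x-y)$. If $y\in B(0,2)$, $\eta$ is small and $M$ is large, (2.2) places its rescaled $p$-value between $(1-\epsilon)\|x-y\|^\nu$ and $(1+\epsilon)\|x-y\|^\nu$.

For $y\in\mathcal O_k$, put $\theta_k=(1+\epsilon)^2\tau^k\le1$. Then (S.3) gives
$$
\widetilde F_1(\theta_k)\ge\tau^{3k/4}\ge(1+\epsilon)^{-2}\theta_k^{3/4},\qquad
\widetilde F_1(\theta)\le\frac b{1-\epsilon}\theta^{3/4}\quad(\theta\ge\tau^{k-1}).\tag{S.8}
$$

*Step 4: the threshold.* Suppose that the events of Steps 2 and 3 occur and that $y\in\mathcal O_k$, where $k\ge1$ and $\tau^k\ge2\theta_0$. By (S.5)–(S.8) and $\theta_k\le\theta_k^{3/4}$,
$$
\widetilde F(\theta_k)-L\theta_k\ge\{(1+\epsilon)^{-2}-(1+\epsilon)S-3\epsilon\}\theta_k^{3/4}>0,
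$$
while for every $\theta\ge\tau^{k-1}$,
$$
\widetilde F(\theta)-L\theta\le\Big\{\frac b{1-\epsilon}-(1-\epsilon)S\Big\}\theta^{3/4}<0.
$$
The rescaled BH threshold therefore lies in $[\theta_k,\tau^{k-1}]$. The total rejected weight is at most $L\tau^{k-1}$, and at least $\tau^{3k/4}$ of it belongs to the first group. That group contributes at least $\tau^{1-k/4}/L$ to the false discovery proportion.

The event just described has probability at least $c\delta^\nu\tau^{k/4}$, and these events are disjoint for different $k$. Summing over $k$ and over the $M$ exchangeable groups gives the lower bound
$$
c\,\frac{M\delta^\nu}L\,\#\{k\ge1:\tau^k\ge2\theta_0\}\ \ge\ c'\alpha\log(1/\alpha).\tag{S.9}
$$
Here we used $M\delta^\nu\to\Theta/A$, $L=\Theta/\alpha$ and $\theta_0\asymp\alpha^4$. The constants depend only on $\nu$.

*Step 5: finitely many hypotheses.* Fix a large $M$. Draw $p$ indices independently from the normalized weight measure, independently of the data. Given the data, the Glivenko–Cantelli theorem applies to all the $p$-values and to those of each group.

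Both inequalities in Step 4 are strict, the second uniformly on $\theta\ge\tau^{k-1}$. Hence the threshold eventually lies in the same interval, and the group's contribution has the same lower bound in the limit. By Fatou's lemma, the lower limit of the FDR, averaged over the sampled indices, is at least (S.9). Some deterministic choice of finitely many indices therefore attains half of that bound.

After scaling the variables to unit variance, this choice satisfies Assumption 1 with nonnegative correlations and means. Replace $\mathbf R$ by $(1-2\varepsilon)\mathbf R+\varepsilon\mathbf 1\mathbf 1^\top+\varepsilon\mathbf I$ and use continuity. ∎

### S.4 Failure under the global null

Write three $p$-values as $P_i=\alpha u_i/3$ and put $c_i=\lceil u_i\rceil$. Checking cases shows that the rejection indicator of Simes' test is
$$
\mathcal R=\sum_i\mathbf 1_{\{c_i=1\}}+\sum_{i<j}\psi_{ij}+\psi,\qquad
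\psi_{ij}=\mathbf 1_{\{c_i=c_j=2\}}-\mathbf 1_{\{c_i=c_j=1\}}.\tag{S.10}
$$
The function $\psi$ is symmetric and vanishes except on the following sorted patterns.

| $(c_1,c_2,c_3)$ | $111$ | $122$ | $222$ | $233$ | $333$ |
|---|---|---|---|---|---|
| $\psi$ | $1$ | $-1$ | $-2$ | $1$ | $1$ |

**Lemma S.3.** *Let $a=1/(7\nu)$. For $y_1,y_3\in\mathbb R^\nu$, put $y_2=ay_1+(1-a)y_3$ and $u_i=\|y_i\|^\nu$. Then*
$$
D:=\iint\Big(\sum_{i<j}\psi_{ij}+\psi\Big)dy_1\,dy_3>0.
$$

*Proof.* Any two of the three vectors are linear coordinates, and each class $\{c_i=j\}$ has volume one. Hence each $\psi_{ij}$ integrates to zero.

Fix $y_1$ with $c_1\le3$. Put $r_j=j^{1/\nu}$ and
$$
B_j=\{y_3:u_3\le j\},\qquad B_j'=\{y_3:u_2\le j\}.
$$
Their volumes are $j$ and $vj$, where $v=(1-a)^{-\nu}$. Let $e_j$ be the volume of $B_j\setminus B_j'$, with $e_0=0$. Convexity gives $e_j=0$ for $j\ge c_1$.

On $B_j\cup B_j'$, for $j=1,2$,
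$$
\|y_2-y_3\|\le\frac{2ar_3}{1-a}\le\frac{r_3}{3\nu}\le r_3-r_2\le r_{j+1}-r_j.
$$
Thus $B_j\cup B_j'\subset B_{j+1}\cap B_{j+1}'$. It follows that $\{c_2=c_3=j\}$ has volume
$$
n_j=j-v(j-1)-e_j-e_{j-1},\qquad j\le3,
$$
and that the set where $\{c_2,c_3\}=\{j,j+1\}$ has volume
$$
\Delta_j=(v-1)j+2e_j,\qquad j\le2.
$$
The table now gives
$$
\int\psi\,dy_3=
\begin{cases}
n_1-n_2=v-1,&c_1=1,\\
-\Delta_1-2n_2+n_3=-v,&c_1=2,\\
\Delta_2+n_3=1+e_2,&c_1=3.
\end{cases}
$$
Integration over $y_1$ leaves $D=\int_{\{c_1=3\}}e_2(y_1)\,dy_1$. If $\|y_1\|>r_2$, the point $y_3=r_2y_1/\|y_1\|$ has $\|y_2\|>r_2$. Hence $e_2(y_1)>0$, and $D>0$. ∎

**Proof of Theorem 3.2, part 2.** Let $\mathbf f=(f,\mathbf f')$ and $\mathbf g=(g,\mathbf g')$ be independent standard normal vectors in $\mathbb R^{\nu+1}$. Define $r>0$ by $Ar^\nu=\alpha/3$. For a constant $L$, put
$$
\mathbf X_i=\mathbf f+Lr\,x_i\mathbf g,\qquad(x_1,x_2,x_3)=(1,a,0).
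$$
Substitute $\mathbf f'=rfy$ and write $z=L\mathbf g'/f$. By (2.2), as $\alpha\to0$,
$$
3P_i/\alpha\to\|y+x_iz\|^\nu,
$$
for $f>0$ in the one-sided case and for $f\ne0$ in the two-sided case. The conditional density of $y$ is $d\,r^\nu|f|^\nu e^{-r^2f^2\|y\|^2/2}$.

Let $\mathrm E^*$ denote expectation after tilting the law of $f$ by $d\,f_+^\nu/A$ or $d\,|f|^\nu/A$, respectively. Fatou's lemma and (S.10) give
$$
\liminf_{\alpha\to0}\frac{s(\alpha,\mathbf R)}\alpha\ge1+\frac13\mathrm E^*h(z).
$$
Here $h(z)$ is the integral over $y$ of $\sum_{i<j}\psi_{ij}+\psi$, evaluated at $y_i=y+x_iz$. The function $h$ is bounded, has compact support, and has integral $D$.

Under the tilted law, $\mathbf g'/f$ has a bounded continuous density $q$ with $q(0)>0$. Therefore
$$
L^\nu\mathrm E^*h(z)=\int h(z)q(z/L)\,dz\longrightarrow q(0)D>0\qquad(L\to\infty).
$$
Fixing a large $L$ proves the assertion. ∎

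**Proof of Theorem 3.2, part 3.** By part 2, choose $\beta<\alpha$ and a triple whose Simes test at level $\beta$ has size $s_3>\beta$. Define $\alpha_0$ by $(1-\alpha_0)(1-\beta)=1-\alpha$. Take $\lfloor p(1-\alpha_0/\alpha)/3\rfloor$ copies of each member of the triple, and let the remaining $m$ variables be independent of everything else. Then $m\alpha/p\to\alpha_0$.

The independent $p$-values alone force rejection with probability $m\alpha/p$, by Simes' identity. Independently, with probability $s_3$, there are $k\in\{1,2,3\}$ and $0<t<k\beta/3$ such that at least $k$ members of the triple have $p$-value at most $t$. On that event, the Glivenko–Cantelli theorem gives
$$
\liminf_{p\to\infty}\alpha F(t)\ge(1-\alpha_0)k\beta/3+\alpha_0t>t,
$$
so the test eventually rejects. Consequently,
$$
\liminf_{p\to\infty}s(\alpha,\mathbf R)\ge1-(1-\alpha_0)(1-s_3)>\alpha.
$$

Both constructions are two-factor with nonnegative loadings. By continuity, a small perturbation makes all loadings and all diagonal entries of $\mathbf D$ positive. ∎

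### S.5 One common factor

**Proof of Theorem 3.3.** We verify a form of the positive regression condition of Benjamini and Yekutieli (2001) and then use their summation argument. Write
$$
\mathbf X_j=m_je_0+\ell_j\mathbf f+(1-\ell_j^2)^{1/2}\boldsymbol\varepsilon_j,\qquad\mathbf f=(f,\mathbf f').
$$
For a true null $i$, let $N_i$ be the number of BH rejections after $P_i$ is replaced by zero.

Consider part 1. Given $\mathbf f$, the $p$-values are independent. For $t<1/2$, the probability $\Pr(P_j\le t\mid\mathbf f)$ is nondecreasing in $f$ and nonincreasing in $\|\mathbf f'\|$, because a noncentral chi variable increases stochastically with its noncentrality. The same monotonicity therefore holds for $\Pr(N_i\ge k\mid\mathbf f)$.

Write $\mathbf X_i=\varrho(\cos\phi,\mathbf u\sin\phi)$, where the radius $\varrho$, the angle $\phi$ and the unit vector $\mathbf u$ are independent. The $p$-value $P_i$ increases with $\phi$. Given $\mathbf X_i$, the factor has law $N(\ell_i\mathbf X_i,(1-\ell_i^2)\mathbf I)$, so $f$ and $\|\mathbf f'\|$ are conditionally independent. As $\phi$ increases in $[0,\pi/2]$ with $\varrho$ fixed, $f$ decreases and $\|\mathbf f'\|$ increases stochastically.

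Since $N_i$ and $\mathbf X_i$ are independent given $\mathbf f$, it follows that $\Pr(N_i\ge k\mid P_i\le t)$ is nonincreasing in $t\le\alpha$. With $t_k=k\alpha/p$, the contribution of hypothesis $i$ to the FDR is
$$
\sum_{k=1}^p\frac{\Pr(N_i=k,\ P_i\le t_k)}k
=\frac\alpha p\sum_{k=1}^p\{\Pr(N_i\ge k\mid P_i\le t_k)-\Pr(N_i\ge k+1\mid P_i\le t_k)\}\le\frac\alpha p.
$$
The inequality follows by replacing $t_k$ by $t_{k+1}$ in the subtracted terms with $k<p$ and telescoping. Summing over the true nulls proves part 1.

For part 2, all $m_j$ vanish. Repeat the argument with $|f|$ in place of $f$ and with $\phi\in[0,\pi/2]$ the angle to the line through $e_0$. The required monotonicity then holds for all $t<1$ and for either sign of the loadings. ∎

### S.6 Pairwise correlations

**Proof of Proposition 4.2.** Put $\nu=n-2\ge4$. The three sample correlations are pairwise independent. Their joint density is proportional to
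$$
\big(1-r_1^2-r_2^2-r_3^2+2r_1r_2r_3\big)_+^{(\nu-3)/2}
$$
on $[-1,1]^3$ (Muirhead 1982, Section 5.1). By (S.10) and pairwise independence, the size equals $\alpha+\mathrm E\psi$.

Write $|r_i|=\cos(\delta a_i)$, where $A\delta^\nu=\alpha/3$. Then $3P_i/\alpha\to a_i^\nu$, and the $a_i$ are bounded on the support of $\psi$. For small $\delta$, only the four sign patterns with $r_1r_2r_3>0$ contribute. On them, the positive part above, divided by $\delta^4$, converges uniformly to $4T^2$. Here $T$ is the area of the triangle with sides $a_1,a_2,a_3$, taken to be zero if no such triangle exists.

Dominated convergence and the substitution $u_i=a_i^\nu$ show that $\alpha^{-2}\mathrm E\psi$ converges to a positive multiple of
$$
J_\nu=\int_{(0,3]^3}\psi(u)\,(u_1u_2u_3)^{-1/3}Q^{\nu-3}\,du,\qquad Q=\frac{4T}{\sqrt3\,(a_1a_2a_3)^{2/3}}.
$$
The classical inequality for triangles gives $Q\le1$, with equality at $(1,1,1)$, near which $Q$ is smooth. For fixed $u$ we have $a_i=1+O(1/\nu)$, so $Q=1-O(\nu^{-2})$ and $Q^{\nu-3}\to1$.

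Put $x=2^{2/3}-1$ and $z=3^{2/3}-2^{2/3}$. A second application of dominated convergence, with the table in Section S.4, gives
$$
\lim_{\nu\to\infty}J_\nu=(3/2)^3\big(1-3x^2-2x^3+3xz^2+z^3\big).
$$
The bracket equals $0.1068\ldots$, so $J_\nu>0$ for all large $\nu$. ∎
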